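\documentclass{scrartcl}
\KOMAoptions{paper=letter}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\rd}{\mathit{RD}}
\newcommand{\rsd}{\mathit{RSD}}
\newcommand{\po}{\mathit{PO}}
\newcommand{\cw}{\mathit{CW}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Weakly Strategyproof Voting Can Be Efficient and Condorcet-Consistent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A social decision scheme (SDS) selects a lottery over alternatives for every preference profile. It is weakly strategyproof if no voter can, by lying, obtain a lottery that strictly stochastically dominates the truthful one. \citet{BL25} conjectured that no weakly strategyproof SDS is both Condorcet-consistent and \emph{ex post} efficient. We disprove this conjecture: for strict preferences and all numbers of voters and alternatives, there is such an SDS, and it can be chosen anonymous and neutral. Our proof is based on the idea of \citet{Led25} to demand strategyproofness only for a restricted set of utility functions. We show that every sufficiently risk-averse utility function admits a strategyproof SDS whose support is always exactly the set of Pareto-optimal alternatives. Without neutrality, we can also achieve \emph{ex ante} efficiency or, alternatively, select a maximin winner with probability arbitrarily close to $1$. Finally, we answer a second question of Brandt and Lederer: when preferences may contain ties, weak strategyproofness and \emph{ex post} efficiency do not confine an SDS to the voters' top-ranked alternatives.
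\end{abstract}

\textbf{Keywords:} Randomized Social Choice, Weak Strategyproofness, Condorcet-Consistency, Pareto-Optimality\medskip

\textbf{JEL Classification Code:} D71

\section{Introduction}

Three of the oldest demands on a voting rule are that it should not reward lies, that it should not elect an alternative when all voters prefer the same other alternative, and that it should elect an alternative that wins every pairwise majority contest. These demands are known as strategyproofness, efficiency, and Condorcet-consistency. No deterministic rule meets them all, because the first two already force a dictatorship when there are at least three alternatives \citep{Gib73,Sat75}.

For randomized rules, or \emph{social decision schemes (SDSs)}, the answer depends on what counts as a successful lie. If it suffices that the lie is profitable for \emph{some} utility function consistent with the voter's ranking, then only random dictatorships are strategyproof and \emph{ex post} efficient \citep{Gib77}, and these rules are not Condorcet-consistent. The standard alternative is \emph{weak strategyproofness}, which only rules out lies that are profitable for \emph{every} consistent utility function \citep{PS86,BM01}. This axiom is compatible with each of the other two demands. For example, one may elect the Condorcet winner if there is one and draw an alternative uniformly at random otherwise.

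Whether all three demands can be met at once has remained open. \citet{BL25} proved that they cannot within two natural classes of SDSs, and conjectured that they cannot in general. The obstacle is the following. To keep a voter from dethroning a Condorcet winner, the rule has to threaten her with an alternative that she likes less, and this alternative may be nobody's favorite. Efficiency allows such a threat only while the alternative is Pareto-optimal, and a single voter can change which alternatives are Pareto-optimal.

\paragraph{Contribution.} We show that the conjecture is false. Our main tool is \emph{$U$-strategyproofness} \citep{Led25}, which forbids manipulations by voters whose utility function lies in a given set $U$. If $U$ contains one utility function for each ranking, this notion implies weak strategyproofness. Unlike weak strategyproofness, it is defined by linear inequalities, so we can assemble an SDS from simple parts and analyze each part separately. The following results hold for all numbers of voters $n$ and alternatives $m$ unless stated otherwise.

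\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item For every sufficiently risk-averse utility function, we construct an anonymous and neutral SDS that is strategyproof for this function and its renamings and that gives positive probability to exactly the Pareto-optimal alternatives (Theorem~\ref{thm:pareto}).

\item Overriding this SDS whenever there is a Condorcet winner yields an SDS that is weakly strategyproof, Condorcet-consistent, \emph{ex post} efficient, anonymous, and neutral (Theorem~\ref{thm:main}). Two further counterexamples give up neutrality for other properties. One is \emph{ex ante} efficient (Theorem~\ref{thm:exante}), and the other is arbitrarily close to the deterministic maximin rule (Theorem~\ref{thm:maximin}).

\item \citet{BL25} also asked whether, when ties are allowed in the preferences, every weakly strategyproof and \emph{ex post} efficient SDS randomizes only over top-ranked alternatives. We show that the answer is no for all $m\geq 4$ and $n\geq 3$ (Theorem~\ref{thm:weak}).
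\end{enumerate}

\paragraph{Related Work.} The closest work is that of \citet{BL25}. They show that the three axioms are incompatible for SDSs that always return a uniform lottery over some set, if $m\geq 5$ and $n\geq 5$ is odd. For $m\geq 5$, they also rule out neutral SDSs that depend only on the majority margins, across electorates of all sizes. On the positive side, they introduce score-based SDSs. For every $\epsilon>0$, this class contains weakly strategyproof and Condorcet-consistent rules that put probability at most $\epsilon$ on Pareto-dominated alternatives. To our knowledge, this was the strongest positive result, and our theorems remove the error $\epsilon$.

Several stronger incentive properties conflict with Condorcet-consistency even without efficiency. This is true of Gibbard's notion \citep[see][]{BLR24}, of strategyproofness for pairwise comparison preferences \citep{BLS23}, and of $U$-strategyproofness for any non-empty symmetric set $U$ if $m\geq 4$ and $n$ is large enough \citep{Led25}. Our Condorcet-consistent rules therefore use $U$-strategyproof SDSs only as building blocks. When ties are allowed, no anonymous and neutral SDS is weakly strategyproof and \emph{ex ante} efficient if $m,n\geq 4$ \citep{BBEG18}.

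Our constructions borrow several known devices. Giving precedence to the Condorcet winner goes back at least to \citet{Pot70} and \citet{PS86}, and the Borda lottery to \citet{Bar79}. Letting a strictly truthful component absorb the incentives created by a manipulable one is used by \citet{NST12} and \citet{NP19}. The panels in the proof of Theorem~\ref{thm:pareto} are a variant of the primitive sets of \citet{Sca67}, and their chairs face a monotone menu of quantities and prices in the spirit of \citet{Mye81}.

\section{Preliminaries}

There is a set $N$ of $n\geq 1$ voters and a set $A$ of $m\geq 3$ alternatives. Except in Section~\ref{sec:weak}, each voter $i$ reports a strict \emph{ranking} $\succ_i$ of $A$, which we write as a list from best to worst. We write $x\succsim_i y$ if $x\succ_i y$ or $x=y$. A \emph{profile} $R$ specifies a ranking for every voter, and $T(R)$ is the set of alternatives that some voter ranks first. A \emph{deviation of voter $i$} is a pair of distinct profiles $(R,R')$ that differ only in her report. We regard $R$ as the truthful profile.

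A \emph{lottery} is a probability distribution on $A$, viewed as a vector in $\mathbb{R}^A$, and $e_x$ is the lottery that selects $x$ with certainty. For any vector $p\in\mathbb{R}^A$ and set $X\subseteq A$, we let $p(X)=\sum_{x\in X}p(x)$. An \emph{SDS} $f$ assigns a lottery $f(R)$ to every profile $R$, and $f(R,x)$ and $f(R,X)$ denote the probabilities of $x$ and $X$ in this lottery. The \emph{uniform random dictatorship} $\rd$ returns the favorite alternative of a uniformly random voter.

\subsection{Fairness Axioms}

An SDS is \emph{anonymous} if permuting the voters never changes the lottery. It is \emph{neutral} if renaming the alternatives in a profile renames them in the same way in the lottery.

\subsection{Efficiency and Decisiveness Axioms}

The \emph{upper contour sets} of voter $i$ are the sets $\{y\in A\colon y\succsim_i x\}$ for $x\in A$. A lottery $p$ \emph{stochastically dominates} a lottery $q$ for voter $i$ if $p(X)\geq q(X)$ for all her upper contour sets $X$. It does so \emph{strictly} if at least one of these inequalities is strict.

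\paragraph{Ex post efficiency.} An alternative $x$ \emph{Pareto-dominates} $y$ if $x\succsim_i y$ for all voters and $x\succ_i y$ for at least one. Let $\po(R)$ be the set of undominated, or \emph{Pareto-optimal}, alternatives. Every alternative outside $\po(R)$ is dominated by one in $\po(R)$, and $T(R)\subseteq\po(R)$ for strict rankings. An SDS $f$ is \emph{ex post efficient} if $f(R,\po(R))=1$ for all $R$.

\paragraph{Ex ante efficiency.} An SDS $f$ is \emph{ex ante efficient} if there are no profile $R$ and lottery $q$ such that $q$ stochastically dominates $f(R)$ for all voters and strictly for some voter. This is stronger than \emph{ex post} efficiency.

\paragraph{Condorcet-consistency.} Let $s_{xy}(R)$ be the number of voters who prefer $x$ to $y$, and let $n_{xy}(R)=s_{xy}(R)-s_{yx}(R)$. An alternative $x$ is the \emph{Condorcet winner} if $n_{xy}(R)>0$ for all $y\neq x$. An SDS is \emph{Condorcet-consistent} if it returns $e_x$ whenever $x$ is the Condorcet winner. Every SDS $g$ induces a Condorcet-consistent SDS $g^{\cw}$, which returns $e_x$ if $x$ is the Condorcet winner and $g(R)$ if there is none.

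\subsection{Weak Strategyproofness and $U$-Strategyproofness}

We are interested in the following incentive property.

\begin{definition}[Weak strategyproofness]
A deviation $(R,R')$ of voter $i$ is a \emph{manipulation} of an SDS $f$ if $f(R')$ strictly stochastically dominates $f(R)$ with respect to her preferences in $R$. An SDS is \emph{weakly strategyproof} if it has no manipulation.
\end{definition}

In particular, a deviation that lowers the probability of some upper contour set of the deviator is not a manipulation.

A utility function $u\colon A\to\mathbb{R}$ is \emph{consistent} with a ranking $\succ$ if $u(x)>u(y)$ whenever $x\succ y$. We extend $u$ linearly by $u(p)=\sum_{x\in A}p(x)u(x)$ to all $p\in\mathbb{R}^A$.

\begin{definition}[$U$-strategyproofness; \citealp{Led25}]
Let $U$ be a set of utility functions. An SDS $f$ is \emph{$U$-strategyproof} if $u(f(R))\geq u(f(R'))$ for every deviation $(R,R')$ of a voter $i$ and every $u\in U$ that is consistent with $\succ_i$.
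\end{definition}

Given numbers $u(1)>\dots>u(m)$, let $u_\succ$ be the utility function that assigns $u(k)$ to the $k$-th best alternative of $\succ$. As in \citet{Led25}, we speak of \emph{$u^\Pi$-strategyproofness} if $U$ consists of these $m!$ functions.

The next example shows why the two most obvious ways to obtain efficiency fail.

\begin{example}\label{ex}
In the following profile, $x$ is the Condorcet winner.
\[
1\colon a,b,x,z\qquad 2\colon a,z,x,b\qquad 3\colon b,z,x,a\qquad 4,5\colon x,a,b,z
\]
If voter $1$ reports $a,b,z,x$, there is no Condorcet winner and $\rd^{\cw}$ randomizes over $a$, $b$, and $x$. This is a manipulation. It would not be one if the Pareto-optimal alternative $z$ received any positive probability.

However, the uniform lottery over $\po(R)$ is not weakly strategyproof either. If two voters report $a,b,c,d$ and $d,c,a,b$, then $\po(R)=\{a,c,d\}$. By reporting $b,a,d,c$, the first voter turns this set into $\{a,b,d\}$.
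\end{example}

We close this section with three tools, whose short proofs are in the appendix. The last one says that any positive probability on the right alternatives protects a Condorcet winner. The second one lets us create such probabilities at successively smaller scales.

\begin{proposition}\label{prop}
The following statements hold.
\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item If $U$ contains a consistent utility function for every ranking, then every $U$-strategyproof SDS is weakly strategyproof.

\item Let $U$ be finite, let $h_0$ be an SDS, and let $h_1,\dots,h_K$ map profiles to vectors in $\mathbb{R}^A$ whose entries sum to $0$. Assume that
\begin{enumerate}[label=(\alph*)]
\item for all $R$ and $x$, the first non-zero number among $h_0(R,x),\dots,h_K(R,x)$, if there is one, is positive, and
\item for every deviation $(R,R')$ of a voter $i$ and every $u\in U$ consistent with $\succ_i$, the first index $r$ with $h_r(R)\neq h_r(R')$, if there is one, satisfies $u(h_r(R))>u(h_r(R'))$.
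\end{enumerate}
Then $g=\sum_{r=0}^K\epsilon^rh_r$ is a $U$-strategyproof SDS for all sufficiently small $\epsilon>0$. Moreover, $g(R,x)>0$ if and only if $h_r(R,x)\neq 0$ for some $r$.

\item Let $g$ be a weakly strategyproof SDS. Assume that, in every profile $R$ without a Condorcet winner, the support of $g(R)$ contains $T(R)$ and, for every $x\in A$, some $z\neq x$ with $n_{zx}(R)\geq 0$. Then $g^{\cw}$ is weakly strategyproof. The assumption holds if the support of $g(R)$ is always $\po(R)$.
\end{enumerate}
\end{proposition}

\section{Results}

Section~\ref{sec:pareto} constructs an SDS that randomizes over all Pareto-optimal alternatives. Section~\ref{sec:condorcet} contains the counterexamples to the conjecture, and Section~\ref{sec:weak} treats preferences with ties.

\subsection{\emph{Ex post} Efficiency}\label{sec:pareto}

By the theorem of \citet{Gib77}, an \emph{ex post} efficient SDS that is strategyproof for all utility functions never selects an alternative outside $T(R)$. For a single risk-averse utility function, by contrast, the support can be as large as efficiency permits. One function covered by the next theorem is $u(k)=-(3m)^k$.

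The construction starts from $\rd$ and enlarges its support in stages. In each stage, panels of voters may move a little probability from the current support to a new alternative. Every member of a panel has a veto, and the chair nominates her favorite among the alternatives that nobody vetoes. The danger is that a member vetoes the nominee because she prefers the chair's next choice. We prevent this by moving much less probability when the chair is less satisfied. The chair, in turn, is kept from overstating her satisfaction by a price.

\begin{theorem}\label{thm:pareto}
Let $u(1)>\dots>u(m)$ satisfy $u(1)-u(k+1)\geq 3m\,(u(1)-u(k))$ for all $k<m$. There is an anonymous, neutral, and $u^\Pi$-strategyproof SDS $g$ such that the support of $g(R)$ is $\po(R)$ for every profile $R$.
\end{theorem}

\begin{proof}
Let $M=3m$. After adding a constant, we may assume that $u(1)=0$. We write $u_i$ for $u_{\succ_i}$ and call $c_i=-u_i\geq 0$ the \emph{cost} of voter $i$. The assumption on $u$ says that
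\begin{equation}\label{eq:cost}
x\succ_i y\quad\text{implies}\quad c_i(y)>0\ \text{ and }\ c_i(x)\leq c_i(y)/M.
\end{equation}
Step 1 defines panels, Step 2 shows that they are strategyproof, and Step 3 shows that they find new alternatives. Step 4 combines them into an SDS.\medskip

\textbf{Step 1:} Let $R$ be a profile and $Z\subseteq A$. A \emph{panel} for $(R,Z)$ consists of a set $C$ of at least two voters, a \emph{chair} $j\in C$, and a \emph{threshold} $w_k\in Z$ for every $k\in C$, such that
\begin{enumerate}[label=(P\arabic*), leftmargin=*]
\item $w_{k'}\succ_k w_k$ for all distinct $k,k'\in C$, and
\item no $z\in Z$ satisfies $z\succ_k w_k$ for all $k\in C$.
\end{enumerate}
The thresholds are distinct by (P1). The set of panels depends only on how the voters order $Z$. Call $x\in A$ \emph{admissible} if $x\succ_k w_k$ for all $k\in C$. If there are admissible alternatives, the chair's favorite among them is the \emph{nominee} of the panel. By (P2), the nominee is not in $Z$. It is Pareto-optimal, because an alternative dominating it would be admissible and better for the chair.

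Let $\bar w$ be the uniform lottery over $W=\{w_k\colon k\in C\setminus\{j\}\}$. We measure the chair's satisfaction with an alternative $x$ by
\[
v(x)=\frac{u_j(x)-u_j(\bar w)}{D},\qquad\text{where } D=u_j(\bar w)-u_j(w_j).
\]
By (P1) and \eqref{eq:cost}, we have $0\leq c_j(\bar w)\leq c_j(w_j)/M$, so $D\geq(1-1/M)\,c_j(w_j)>0$. If $x\succ_j w_j$, then also $0\leq c_j(x)\leq c_j(w_j)/M$, and hence $|v(x)|\leq\frac{1}{M-1}<\frac12$. If $w_j\succsim_j x$, then $v(x)\leq-1$.

Let $v_1<\dots<v_L$ be all values that $v(x)$ can take, over all rankings $\succ_j$, alternatives $w_j$, non-empty sets $W$ ranked above $w_j$, and alternatives $x\succ_j w_j$. Put $v_0=-\frac12$ and define the \emph{prices} $\theta_\ell=(v_{\ell-1}+v_\ell)/2$ for $\ell\in\{1,\dots,L\}$. Then
\[
-\tfrac12<\theta_1<v_1<\theta_2<v_2<\dots<\theta_L<v_L<\tfrac12 .
\]
For each $\ell$, the panel has the vector
\[
b_\ell=(1+\theta_\ell)\,\bar w-\theta_\ell\, e_{w_j}.
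\]
It vanishes outside $Z$, and its entries, one of which may be negative, sum to $1$. Over all choices of $\succ$, $x$, $W$, $w_j$, and $\ell$, there are only finitely many numbers $|u_\succ(e_x-b_\ell)|$. Let $G$ be the largest and $\delta$ the smallest non-zero one, and let $\Lambda=1+G/\delta$.

If the panel has a nominee $x$, its \emph{decision} is the pair $(x,\ell)$ with $v(x)=v_\ell$, and its \emph{transfer} is
\[
\tau(R)=\Lambda^\ell\,(e_x-b_\ell).
\]
Otherwise, its decision is ``none'' and $\tau(R)=0$. In both cases, the entries of $\tau(R)$ sum to $0$.\medskip

\textbf{Step 2:} Let $(R,R')$ be a deviation of voter $i$ that does not change her order on $Z$, so $(R,Z)$ and $(R',Z)$ have the same panels. We claim that \emph{if a panel makes different decisions in $R$ and $R'$, then $u_i(\tau(R))>u_i(\tau(R'))$.} In this step, utilities, costs, and the function $v$ always refer to $R$.

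We first determine the sign of each member's gain from a transfer. For the chair,
\begin{equation}\label{eq:chair}
u_j(e_x-b_\ell)=D\,(v(x)-\theta_\ell)\qquad\text{for all $x$ and $\ell$.}
\end{equation}
Next, let $k\in C\setminus\{j\}$ and $\gamma=c_k(w_k)$. By (P1), $w_k$ is her worst alternative in $W\cup\{w_j\}$. Since $w_k\in W$ and $|W|<m$, this gives $\gamma>0$, $\gamma/m<c_k(\bar w)\leq\gamma$, and $0\leq c_k(w_j)\leq\gamma/M$. Using $|\theta_\ell|<\frac12$, we get
\[
\frac{\gamma}{M}=\frac{\gamma}{2m}-\frac{\gamma}{2M}<c_k(b_\ell)<\frac{3\gamma}{2}+\frac{\gamma}{2M}<M\gamma .
\]
Together with \eqref{eq:cost}, this shows for every $\ell$ that
\begin{equation}\label{eq:member}
u_k(e_x-b_\ell)>0\ \text{ if } x\succ_k w_k,\qquad u_k(e_x-b_\ell)<0\ \text{ if } w_k\succ_k x.
\end{equation}

Now suppose that the decisions differ, which requires $i\in C$. If the decision in $R$ is $(x,\ell)$, then \eqref{eq:chair} and \eqref{eq:member} give $u_i(e_x-b_\ell)>0$, and thus $u_i(\tau(R))\geq\Lambda^\ell\delta>0$. This proves the claim if the decision in $R'$ is ``none''. It also shows that $u_i(\tau(R))\geq 0$ in any case. So let the decision in $R'$ be $(x',\ell')$.

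First assume that $x'$ is not admissible in $R$. As only voter $i$ changed her report, $w_i\succsim_i x'$. Moreover, $x'\neq w_i$ because $x'\notin Z$. If $i=j$, then $v(x')\leq -1<\theta_{\ell'}$, and \eqref{eq:chair} gives $u_i(\tau(R'))<0$. If $i\neq j$, the same follows from \eqref{eq:member}.

It remains to consider the case that $x'$ is admissible in $R$. The decision in $R$ is then a pair $(x,\ell)$ with $x\succsim_j x'$, so $v(x')\leq v_\ell$. If $\ell'<\ell$, then
\[
u_i(\tau(R'))\leq\Lambda^{\ell-1}G<\Lambda^\ell\delta\leq u_i(\tau(R)).
\]
This settles the case $i\neq j$. Indeed, the chair's report is then unchanged, so $v_{\ell'}=v(x')$, and the decisions can only differ if $x\succ_j x'$, that is, if $\ell'<\ell$. Finally, let $i=j$ and $\ell'\geq\ell$. If $\ell'>\ell$, then $v(x')\leq v_\ell<\theta_{\ell'}$, so $u_j(\tau(R'))<0$ by \eqref{eq:chair}. If $\ell'=\ell$, then $x'\neq x$ and $u_j(\tau(R))-u_j(\tau(R'))=\Lambda^\ell(u_j(x)-u_j(x'))>0$. This proves the claim.\medskip

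\textbf{Step 3:} We claim that \emph{if $T(R)\subseteq Z$ and there is $x\in\po(R)\setminus Z$, then some panel for $(R,Z)$ has a nominee.}

Let $C$ be an inclusion-minimal set of voters such that no $z\in Z$ is preferred to $x$ by all voters in $C$. Such a set exists since $x$ is Pareto-optimal. It has at least two members, since every voter prefers her favorite alternative, which lies in $Z$, to $x$.

Consider the families $(w_k)_{k\in C}$ of alternatives in $A$ that satisfy (P2) and $x\succsim_k w_k$ for all $k\in C$. One such family is given by $w_k=x$ for all $k$. Choose one in which the sum over $k\in C$ of the position of $w_k$ in $\succ_k$ is largest, and fix $k\in C$. We show that there is $z\in Z$ with
\begin{equation}\label{eq:block}
z\succsim_k w_k\qquad\text{and}\qquad z\succ_{k'}w_{k'}\ \text{ for all } k'\in C\setminus\{k\}.
\end{equation}
If $w_k$ is not last in $\succ_k$, replace it with the alternative directly below it. By maximality, the new family violates (P2), which yields such a $z$. If $w_k$ is last, the minimality of $C$ yields $z\in Z$ with $z\succ_{k'}x\succsim_{k'}w_{k'}$ for all $k'\in C\setminus\{k\}$, and $z\succsim_k w_k$ is trivial.

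Because the chosen family satisfies (P2), \eqref{eq:block} forces $z=w_k$. As $k$ was arbitrary, all thresholds lie in $Z$ and (P1) holds. With any member as chair, we thus have a panel. Since $x\notin Z$, we have $x\succ_k w_k$ for all $k\in C$, so this panel has a nominee.\medskip

\textbf{Step 4:} Let $h_0=\rd$ and $Z_1(R)=T(R)$. For $s=1,\dots,m-1$, define
\[
h_{2s-1}(R)=\sum_{k\in N}\ \sum_{x,y\in Z_s(R)\colon x\succ_k y}(e_x-e_y).
\]
Further, let $h_{2s}(R)$ be the sum of the transfers of all panels for $(R,Z_s(R))$, and let $Z_{s+1}(R)$ consist of $Z_s(R)$ and the nominees of these panels. Since nominees are Pareto-optimal, $Z_s(R)\subseteq\po(R)$ for all $s$. By Step 3, these sets grow strictly until they reach $\po(R)$, so $Z_m(R)=\po(R)$.

We verify the conditions of Claim (2) of Proposition~\ref{prop}. If $x\in Z_1(R)$, then $h_0(R,x)>0$. If $x\in Z_{s+1}(R)\setminus Z_s(R)$, then $h_r(R,x)=0$ for $r<2s$. Moreover, $h_{2s}(R,x)>0$, because $x$ is a nominee in stage $s$ and the vectors $b_\ell$ of this stage vanish outside $Z_s(R)$. If $x\notin Z_m(R)$, then $h_r(R,x)=0$ for all $r$. This proves (a).

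For (b), let $(R,R')$ be a deviation of voter $i$. If she changes her top alternative, then $u_i(h_0(R))>u_i(h_0(R'))$. Otherwise, $h_0$ and $Z_1$ agree on $R$ and $R'$. Suppose inductively that $h_0,\dots,h_{2s-2}$ and $Z_s$ agree on $R$ and $R'$. There are three possibilities.
\begin{itemize}[leftmargin=*]
\item Voter $i$ changes her order on $Z_s$. Each pair $x\succ_i y$ in $Z_s$ that she reverses lowers $u_i(h_{2s-1})$ by $2(u_i(x)-u_i(y))$, so $u_i(h_{2s-1}(R))>u_i(h_{2s-1}(R'))$.
\item She keeps her order on $Z_s$, but some panel changes its decision. Then $h_{2s-1}(R)=h_{2s-1}(R')$, and Step 2 gives $u_i(h_{2s}(R))>u_i(h_{2s}(R'))$.
\item She keeps her order on $Z_s$ and no panel changes its decision. Then $h_{2s-1}$, $h_{2s}$, and $Z_{s+1}$ agree on $R$ and $R'$, and the induction continues.
\end{itemize}
This proves (b). Hence, for small $\epsilon>0$, $g=\sum_{r=0}^{2m-2}\epsilon^rh_r$ is a $u^\Pi$-strategyproof SDS with support $\po(R)$. The numbers $v_\ell$, $\theta_\ell$, $\Lambda$, and $\epsilon$ do not depend on the profile. Renaming voters or alternatives maps panels to panels and renames their nominees and transfers accordingly. Thus, $g$ is anonymous and neutral.
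\end{proof}

\begin{remark}
Some risk aversion is necessary in Theorem~\ref{thm:pareto}. Let $n=2$ and $m=3$, and let $g$ have the properties in the theorem. For the reports $a,c,b$ and $c,a,b$, symmetry and efficiency force the lottery $\frac12e_a+\frac12e_c$. This lottery cannot change when voter $2$ switches to $c,b,a$, since $b$ stays dominated and she prefers $c$ to $a$ in both rankings. If voter $1$ now switches to $a,b,c$, then $b$ receives positive probability, and $a$ and $c$ are equally likely by symmetry. She must not gain by switching back, so $u(2)\geq\frac12(u(1)+u(3))$. We have not tried to optimize the factor $3m$.
\end{remark}

\subsection{Condorcet-consistency}\label{sec:condorcet}

We can now refute the conjecture of \citet{BL25}.

\begin{theorem}\label{thm:main}
For all $m$ and $n$, there is an SDS that is weakly strategyproof, Condorcet-consistent, \emph{ex post} efficient, anonymous, and neutral.
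\end{theorem}

\begin{proof}
Let $g$ be the SDS of Theorem~\ref{thm:pareto} for $u(k)=-(3m)^k$. By Claims (1) and (3) of Proposition~\ref{prop}, $g^{\cw}$ is weakly strategyproof. It is Condorcet-consistent by definition and inherits anonymity and neutrality from $g$. It is \emph{ex post} efficient because $g$ is and because Condorcet winners are Pareto-optimal.
\end{proof}

A lottery over all Pareto-optimal alternatives need not be \emph{ex ante} efficient. For this stronger axiom, we use a smaller support, namely the top-ranked alternatives together with the support of a maximal lottery \citep{Fis84}. We also use a set $U$ that is deliberately asymmetric, so that the utilities of any three alternatives reveal a voter's entire ranking. Every lie can then be penalized by moving probability among three top-ranked alternatives. The penalty is the spherical scoring rule \citep[see][]{GR07}; \citet{FT10} study such strictly truthful elicitation by lotteries.

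\begin{theorem}\label{thm:exante}
For all $m$ and $n$, there is an SDS that is weakly strategyproof, Condorcet-consistent, \emph{ex ante} efficient, and anonymous.
\end{theorem}

\begin{proof}
We construct a $U$-strategyproof SDS $g$, show that $g^{\cw}$ is weakly strategyproof, and then verify efficiency.\medskip

\textbf{Step 1:} Choose a consistent utility function $u^\succ$ for each ranking $\succ$ such that, for all distinct $x,y,z\in A$, the ratio
\[
\frac{u^\succ(x)-u^\succ(y)}{u^\succ(y)-u^\succ(z)}
\]
is different for different rankings. This can be done one ranking at a time, since the earlier choices exclude only finitely many hyperplanes from a non-empty open set. Let $U$ be the set of these functions.

For $T\subseteq A$ with $|T|\geq 3$, define $\hat u^\succ_T\in\mathbb{R}^A$ as follows: subtract from $u^\succ$ its mean on $T$, set all entries outside $T$ to $0$, and scale the result to Euclidean length $1$. The entries of $\hat u^\succ_T$ sum to $0$. By the choice of $U$, different rankings give different unit vectors. Since $u^\succ(\hat u^{\succ'}_T)=\lambda\,\langle\hat u^\succ_T,\hat u^{\succ'}_T\rangle$ for a factor $\lambda>0$ that does not depend on $\succ'$, the Cauchy--Schwarz inequality gives
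\begin{equation}\label{eq:sphere}
u^\succ(\hat u^\succ_T)>u^\succ(\hat u^{\succ'}_T)\qquad\text{for all }{\succ'}\neq{\succ}.
\end{equation}

A theorem of \citet{Tuc56} states that every real skew-symmetric matrix $B$ admits a vector $p\geq0$ such that $Bp\geq 0$ and all entries of $p+Bp$ are positive. As in \citet{DL99}, we apply it to the majority margins. This gives, for each profile $R$, a lottery $p^R$ such that
\begin{equation}\label{eq:tucker}
\mu(x):=\sum_{z\in A}p^R(z)\,n_{zx}(R)\geq 0\quad\text{and}\quad p^R(x)+\mu(x)>0\qquad\text{for all }x\in A.
\end{equation}
We choose $p^R$ as a function of the margins only. By skew-symmetry, $\sum_xp^R(x)\mu(x)=0$, so $\mu$ vanishes on the support of $p^R$.

Let $h_0=\rd$. If $|T(R)|\leq 2$, let $h_1(R)=h_2(R)=0$. Otherwise, let
\[
h_1(R)=\sum_{k\in N}\hat u^{\succ_k}_{T(R)}\qquad\text{and}\qquad h_2(R)=p^R-\rd(R).
\]
Condition (a) of Proposition~\ref{prop} holds because $h_0(R)$ is positive on $T(R)$, while $h_0(R,x)=h_1(R,x)=0\leq h_2(R,x)$ for $x\notin T(R)$. For (b), a voter who changes her top alternative strictly loses in $h_0$. Any other deviation preserves $h_0$ and $T(R)$. It then changes nothing if $|T(R)|\leq 2$, and the deviator strictly loses in $h_1$ by \eqref{eq:sphere} if $|T(R)|\geq 3$. Hence, $g=h_0+\epsilon h_1+\epsilon^2h_2$ is an anonymous and $U$-strategyproof SDS for small $\epsilon>0$. Its support is $T(R)$ if $|T(R)|\leq 2$, and the union of $T(R)$ and the support of $p^R$ otherwise.\medskip

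\textbf{Step 2:} Let $R$ be a profile without a Condorcet winner and let $x\in A$. If $|T(R)|\leq 2$, then two alternatives are each top-ranked by exactly half of the voters. One of them, $z$, differs from $x$, and $n_{zx}(R)\geq 0$. Now let $|T(R)|\geq 3$. We have $p^R\neq e_x$, since \eqref{eq:tucker} would otherwise make $x$ the Condorcet winner. So $\mu(x)\geq 0$ implies that $n_{zx}(R)\geq 0$ for some $z\neq x$ in the support of $p^R$. By Claims (1) and (3) of Proposition~\ref{prop}, $g^{\cw}$ is weakly strategyproof.\medskip

\textbf{Step 3:} A lottery that stochastically dominates $e_x$ for all voters is supported on $x$ and the alternatives that Pareto-dominate $x$. If $x$ is the Condorcet winner, it therefore equals $e_x$. It remains to show that $g$ is \emph{ex ante} efficient.

Suppose that $q\neq g(R)$ stochastically dominates $g(R)$ for all voters, and let $d=q-g(R)$. Then $d(X)\geq0$ for every upper contour set $X$ of every voter. In particular, $d$ is non-negative on $T(R)$. It is also non-negative outside the support of $g(R)$. As $d\neq0$ and $d(A)=0$, some $z^*$ has $d(z^*)<0$. Therefore $|T(R)|\geq3$, and $d$ is negative only on the support of $p^R$. Since $\mu$ is non-negative and vanishes on this support, $\sum_xd(x)\mu(x)\geq0$. On the other hand, using $d(A)=0$,
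\begin{align*}
-\sum_{x\in A}d(x)\mu(x)&=\sum_{z\in A}p^R(z)\sum_{x\in A}d(x)\,n_{xz}(R)\\
&=\sum_{z\in A}p^R(z)\sum_{k\in N}\Big(d(\{x\colon x\succ_k z\})+d(\{x\colon x\succsim_k z\})\Big).
\end{align*}
All terms in the last sum are non-negative. Those for $z^*$ are positive, because $p^R(z^*)>0$ and $d(\{x\colon x\succ_k z^*\})\geq-d(z^*)>0$. This is a contradiction.
\end{proof}

In the absence of a Condorcet winner, the previous two SDSs are close to $\rd$. Our third counterexample uses almost no randomization. The \emph{maximin score} of $x$ is $\mathit{mm}(R,x)=\min_{y\neq x}s_{xy}(R)$, and a \emph{maximin winner} is an alternative with the highest such score. The proof follows the argument of \citet{BL25} for score-based SDSs, which compares a voter's best and worst alternatives. Maximin scores violate the balancedness condition of that argument. We replace it with two observations: a voter cannot lower the score of her worst \emph{Pareto-optimal} alternative, and suitably chosen weights are determined by their sum.

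\begin{theorem}\label{thm:maximin}
For all $m$, $n$, and $\epsilon>0$, there is an SDS that is weakly strategyproof, Condorcet-consistent, \emph{ex post} efficient, and anonymous, and that in every profile assigns probability at least $1-\epsilon$ to a single maximin winner.
\end{theorem}

\begin{proof}
Enumerate $A=\{x_1,\dots,x_m\}$ and fix an integer $K\geq\max(2,1/\epsilon)$. Note that $\mathit{mm}(R,x)>0$ if and only if $x\in\po(R)$. Define
\[
\sigma(R,x_k)=\begin{cases}K^{m\cdot\mathit{mm}(R,x_k)+k}&\text{if }\mathit{mm}(R,x_k)>0,\\ 0&\text{otherwise,}\end{cases}
\]
and let $S(R)=\sum_{x\in A}\sigma(R,x)$ and $g(R,x)=\sigma(R,x)/S(R)$. The support of $g(R)$ is $\po(R)$. Each exponent determines both $k$ and the score of $x_k$. The positive weights are thus distinct powers of $K$, and the base-$K$ expansion of $S(R)$ determines $g(R)$. The largest weight belongs to a maximin winner and is at least $(1-1/K)\,S(R)$. Since a Condorcet winner is a maximin winner, $g^{\cw}$ has all the required properties by Claim (3) of Proposition~\ref{prop}, provided that $g$ is weakly strategyproof.

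So let $(R,R')$ be a deviation of voter $i$. Let $t$ be her favorite alternative and $b$ her worst alternative in $\po(R)$. If $t=b$, then $g(R)=e_t$ and she cannot manipulate, so assume $t\succ_i b$. Clearly, $\mathit{mm}(R',t)\leq\mathit{mm}(R,t)$. We claim that $\mathit{mm}(R',b)\geq\mathit{mm}(R,b)$.

Let $y\neq b$. If $y\succ_i b$, then $s_{by}(R')\geq s_{by}(R)$. Otherwise, $y\notin\po(R)$ by the choice of $b$, so some $z\in\po(R)$ dominates $y$ in $R$. If $z=b$, then $s_{by}(R')\geq n-1\geq s_{bt}(R)$. If $z\neq b$, then $z\succ_i b$. Every voter who prefers $b$ to $z$ in $R$ is therefore different from $i$ and prefers $b$ to $y$, so $s_{by}(R')\geq s_{bz}(R)$. In each case, $s_{by}(R')\geq\mathit{mm}(R,b)$, which proves the claim.

It follows that $\sigma(R',t)\leq\sigma(R,t)$ and $\sigma(R',b)\geq\sigma(R,b)$, and both right-hand sides are positive. If $S(R')>S(R)$, the deviation lowers the probability of $t$. If $S(R')<S(R)$, it raises the probability of $b$. The probability of $\{x\colon x\succ_i b\}$ then falls from $1-g(R,b)$ to at most $1-g(R',b)$. If $S(R')=S(R)$, then $g(R')=g(R)$. In no case is the deviation a manipulation.
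\end{proof}

\begin{remark}
These theorems are consistent with the known impossibilities. None of our SDSs is restricted to uniform lotteries, and the rule of Theorem~\ref{thm:maximin} is not neutral and uses $n$ in addition to the majority margins. They therefore lie outside the classes excluded by \citet{BL25}. The impossibility of \citet{Led25} requires one utility function to deter all deviations of a voter. In $g^{\cw}$, the function $u$ is responsible only for deviations between profiles without a Condorcet winner.
\end{remark}

\subsection{Weak Preferences}\label{sec:weak}

We now allow each voter to report any complete and transitive relation $\succsim_i$. The definitions of weak strategyproofness and \emph{ex post} efficiency apply unchanged. Let $T_i$ be the set of voter $i$'s most preferred alternatives. \citet{BL25} asked whether every weakly strategyproof and \emph{ex post} efficient SDS on this domain is supported on $\bigcup_{i\in N}T_i$.

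Ties make weak strategyproofness more demanding. A voter with two indifference classes has essentially one utility function, and for her the axiom means that truth-telling is optimal. We again work at two scales. The larger one rewards voters who share a top alternative. This reward pays for a small probability on compromises between voters who do not.

\begin{theorem}\label{thm:weak}
Let $m\geq4$ and $n\geq3$. On the domain of weak preferences, there is a weakly strategyproof, \emph{ex post} efficient, anonymous, and neutral SDS that, in some profile, gives positive probability to an alternative that no voter ranks first.
\end{theorem}

\begin{proof}
In a \emph{serial dictatorship}, the voters move in a fixed order, each restricts the current set of alternatives to those she likes best in it, and the winner is drawn uniformly from the final set. The winner is Pareto-optimal. A truthful voter receives a best alternative from a set that she cannot influence, so no lie increases the probability of any of her upper contour sets. Let $\rsd$ be the average of all serial dictatorships, and let $\rsd^{jk}$ be the average of those in which $j$ and $k$ are the first two voters. Both have the same two properties.

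Call a pair $\{j,k\}$ of distinct voters \emph{active} if $T_j\cap T_k\neq\emptyset$. In this case, $\rsd^{jk}(R)$ is supported on $T_j\cap T_k$. Next, let $P_k$ be the union of $T_k$ and the second indifference class of voter $k$ if this class is a singleton, and let $P_k=T_k$ otherwise. A \emph{compromise} is a pair $(C,x)$, where $C$ is a set of three voters whose sets $T_k$ are pairwise disjoint and $x\in\bigcap_{k\in C}P_k$. For a small $\epsilon$ with $0<\epsilon<1/(mn^3)$, define
\begin{align*}
\sigma_0(R)&=\rsd(R)+\sum_{\{j,k\}\text{ active}}\rsd^{jk}(R),\\
\sigma(R)&=\sigma_0(R)+\epsilon\sum_{(C,x)\text{ compromise}}e_x,
\end{align*}
and let $f(R)=\sigma(R)/\sigma(R,A)$.

This SDS is anonymous and neutral. If $(C,x)$ is a compromise and $y\neq x$, then $y\notin T_k$ for some $k\in C$, and $x\in P_k$ implies $x\succ_k y$. So $x$ is Pareto-optimal, and $f$ is \emph{ex post} efficient. If voters $1$ and $2$ report strict rankings beginning with $a,x$ and $b,x$, and all others report strict rankings beginning with $c,x$, then $(\{1,2,3\},x)$ is a compromise. Thus $f(R,x)>0$, although nobody ranks $x$ first.

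It remains to show that no deviation $(R,R')$ of a voter $i$ is a manipulation. The sets $T_k$ and $P_k$ refer to $R$. We distinguish three cases.\medskip

\textbf{Case 1: The active pairs and the compromises are the same in $R$ and $R'$.}

Then $f(R)$ and $f(R')$ are the same mixture of serial dictatorships and constant lotteries. Hence, no upper contour set of voter $i$ gains probability.\medskip

\textbf{Case 2: The active pairs are the same, but the compromises differ.}

The triples with pairwise disjoint top sets are the same in both profiles. So a compromise $(C,x)$ that disappears has $i\in C$ and $x\in P_i$, and one that appears has $i\in C$ and $x\notin P_i$. As $P_i$ is an upper contour set of voter $i$, we get
\[
\sigma(R',P_i)\leq\sigma(R,P_i)\qquad\text{and}\qquad\sigma(R',A\setminus P_i)\geq\sigma(R,A\setminus P_i),
\]
and at least one inequality is strict. Both right-hand sides are positive. Indeed, $\rsd(R,T_k)>0$ for every voter $k$. Moreover, $|P_i\setminus T_i|\leq1$, so one of the other two voters of a changed compromise has a top set disjoint from $P_i$. Therefore, $f(R',P_i)<f(R,P_i)$.\medskip

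\textbf{Case 3: The active pairs differ.}

Only pairs $\{i,j\}$ can change. A pair that becomes inactive had all of its weight on $T_i$. A pair that becomes active puts all of its weight on $T_j$, which is disjoint from $T_i$. Hence,
\[
\sigma_0(R',T_i)\leq\sigma_0(R,T_i)\qquad\text{and}\qquad\sigma_0(R',A\setminus T_i)\geq\sigma_0(R,A\setminus T_i),
\]
and at least one inequality is strict. If $\sigma_0(R,A\setminus T_i)>0$, the share of $T_i$ in $\sigma_0$ thus strictly decreases. There are only finitely many deviations, so for sufficiently small $\epsilon$ we have $f(R',T_i)<f(R,T_i)$ for all deviations of this kind.

Finally, let $\sigma_0(R,A\setminus T_i)=0$. Since $\rsd(R,T_j)>0$ for all $j$, every pair $\{i,j\}$ is active in $R$. So no compromise of $R$ involves voter $i$, and all compromises of $R$ persist in $R'$. This gives $\sigma(R',A\setminus T_i)\geq\sigma(R,A\setminus T_i)$. Furthermore, some pair becomes inactive, and there are at most $mn^3$ compromises, so
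\[
\sigma(R',T_i)\leq\sigma_0(R,T_i)-1+\epsilon mn^3<\sigma(R,T_i).
\]
Thus, either $f(R,T_i)=1$ or $f(R',T_i)<f(R,T_i)$. In both cases, the deviation is not a manipulation.
\end{proof}

\section{Conclusion}

We have shown that weak strategyproofness, Condorcet-consistency, and \emph{ex post} efficiency are compatible for strict preferences, even together with anonymity and neutrality. This refutes the conjecture of \citet{BL25}. We have also answered their question on weak preferences in the negative. The main step was to replace weak strategyproofness by the linear condition of $U$-strategyproofness for a suitable finite set $U$, and to add the Condorcet winner afterwards.

Our SDSs are existence proofs rather than proposals for practical use. They deter some lies through events of very small probability, which is all that weak strategyproofness asks for. It would be interesting to know how large these probabilities can be made. We also leave open whether Theorems~\ref{thm:exante} and~\ref{thm:maximin} have neutral counterparts, where the latter would have to spread its probability over tied maximin winners.

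\appendix

\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop}}

\begin{proof}
\textbf{Claim (1):} Let $u$ be consistent with the ranking $x_1,\dots,x_m$. For any lotteries $p$ and $q$, summation by parts gives
\[
u(q)-u(p)=\sum_{k=1}^{m-1}\big(u(x_k)-u(x_{k+1})\big)\big(q(\{x_1,\dots,x_k\})-p(\{x_1,\dots,x_k\})\big).
\]
If $q$ strictly stochastically dominates $p$, this sum is positive. A manipulation would therefore violate $U$-strategyproofness.\medskip

\textbf{Claim (2):} For small $\epsilon>0$, a non-zero polynomial in $\epsilon$ has the sign of its lowest non-zero coefficient. We apply this to the finitely many polynomials $g(R,x)$ and $u(g(R))-u(g(R'))$. By (a), $g(R,x)$ is positive unless all $h_r(R,x)$ vanish. The entries of $g(R)$ sum to $1$, so $g$ is an SDS with the stated support. By (b), $u(g(R))-u(g(R'))$ is positive unless $h_r(R)=h_r(R')$ for all $r$, in which case it is $0$.\medskip

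\textbf{Claim (3):} Let $f=g^{\cw}$ and let $(R,R')$ be a deviation of voter $i$. Note that $n_{xy}(R')<n_{xy}(R)$ implies $x\succ_i y$. If neither profile has a Condorcet winner, the deviation is not a manipulation because $g$ is weakly strategyproof. If both have one, say $x$ in $R$ and $x'$ in $R'$, then either $x=x'$ or $n_{xx'}(R')<0<n_{xx'}(R)$. Thus $x\succsim_i x'$, and the deviation is not a manipulation.

Suppose that only $R'$ has a Condorcet winner $x'$, and let $t$ be voter $i$'s favorite alternative in $R$. Her deviation cannot increase any margin of $t$, so $x'\neq t$. Hence, $f(R',t)=0<f(R,t)$.

Suppose that only $R$ has a Condorcet winner $x$. By assumption, there is $z\neq x$ with $f(R',z)>0$ and $n_{xz}(R')\leq0<n_{xz}(R)$. Then $x\succ_i z$, so the deviation lowers the probability of $\{y\colon y\succsim_i x\}$ below $1$. This shows that $f$ is weakly strategyproof.

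For the last statement, recall that $T(R)\subseteq\po(R)$. If $x$ is not a Condorcet winner in $R$, there is $y\neq x$ with $n_{yx}(R)\geq0$. Let $z\in\po(R)$ be equal to $y$ or dominate $y$. Then $z\neq x$, since $x$ does not dominate $y$. Every voter who prefers $y$ to $x$ also prefers $z$ to $x$, so $n_{zx}(R)\geq n_{yx}(R)\geq0$.
\end{proof}

\end{document}
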